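\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title{List colourings of simple hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05C15, 05C65}

\begin{abstract}
M\'eroueh and Thomason showed that a random $r$-partite $r$-uniform hypergraph of average degree $d$, with $d^{1/\alpha}$ vertices in each class, has list chromatic number $(g(r,\alpha)+o(1))\log_r d$. They suggested that $(g(r,0)+o(1))\log_r d$ is a lower bound for \emph{every} simple $r$-uniform hypergraph of average degree~$d$.

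We prove that this is so. The constant $g(r,0)$ is best possible and is asymptotic to $(\log r)/r$; the best constant previously known was $1/(r-1)$. More generally, for each $\alpha$, their lower bound holds for every hypergraph whose codegrees are no larger than those of the random one. We also prove their conjectured formula for~$g$. The main tool is a container theorem that deals with many densities at once.
\end{abstract}

\maketitle

\section{Introduction}

Suppose each vertex $v$ of an $r$-uniform hypergraph, or $r$-graph, $G$ is given a list $L(v)$ of colours. Then $G$ is $L$-\emph{choosable} if the vertices can be coloured from their lists with no edge monochromatic. The \emph{list chromatic number} $\chi_l(G)$, which goes back to Vizing~\cite{V} and to Erd\H{o}s, Rubin and Taylor~\cite{ERT}, is the least $\ell$ such that lists of size $\ell$ always suffice. Our subject is how small $\chi_l(G)$ can be when $G$ has average degree~$d$.

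For graphs the answer is $(1+o(1))\log_2d$. This value is attained by complete bipartite graphs~\cite{ERT} and by random ones~\cite{AKr}. Alon~\cite{A} obtained a general lower bound of half this size, and Saxton and Thomason~\cite{ST2} closed the gap.

For $r\ge3$ no such bound is possible unless the edges are prevented from overlapping too heavily. Write $\Delta_j(G)$ for the largest number of edges containing a given set of $j$ vertices, and call $G$ \emph{simple} (or linear) if $\Delta_2(G)\le1$. Lower bounds tending to infinity with $d$ were found by Haxell and Pei~\cite{HP} for Steiner triple systems, by Haxell and Verstra\"ete~\cite{HV} for regular simple $3$-graphs, and by Alon and Kostochka~\cite{AK} for all simple $r$-graphs. The right order of magnitude came from the container method~\cite{ST1,ST2,ST4}. The strongest bounds we know of are the following, of which the second is a recent result of Yang~\cite[\S5.3]{Y}.

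\begin{prop}[\cite{ST2,ST4,Y}]\label{prop:old}
Let $r$ be fixed and let $G$ be an $r$-graph of average degree $d\to\infty$.
\begin{itemize}
\item[(a)] If $\Delta_j(G)\le d^{(r-j)/(r-1)+o(1)}$ for $2\le j\le r$, then $\chi_l(G)\ge(1/(r-1)^2+o(1))\log_rd$. The constant improves to $1/(r-1)$ if $G$ is regular.
\item[(b)] If $G$ is simple, then $\chi_l(G)\ge(1/(r-1)+o(1))\log_rd$.
\end{itemize}
\end{prop}

\subsection{Multipartite hypergraphs}

M\'eroueh and Thomason~\cite{MT} tested the container bound against $r$-partite $r$-graphs with classes $V_1,\dots,V_r$ of size~$n$. For a set $X$ of vertices, let $\Pi(X)$ be the product of the $r-1$ smallest of the numbers $|X\cap V_i|$. They say that $G$ has property $I(r,n,d)$ if $\Pi(X)<n^{r-1}(\log^2d)/d$ for all independent sets~$X$, and property $D(r,n,d)$ if all sets with $\Pi(X)<n^{r-1}/d$ are $(4\log d/\log\log d)$-degenerate. Their answer involves a function $g(r,\alpha)$, whose definition we recall in~\S\ref{sec:pref}.

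\begin{prop}[{\cite[Theorems 1.3--1.6]{MT}}]\label{prop:MT}
If $G$ has properties $I(r,n,d)$ and $D(r,n,d)$, then $\chi_l(G)=(g(r,\alpha)+o(1))\log_rd$ as $d\to\infty$, where $\alpha=\log_nd$. For large $d$, both properties hold almost surely for the random $r$-partite $r$-graph of expected degree $d$, and both hold for some simple $d$-regular $r$-graph if $d$ is an integer and $n\ge r^5d^4$. Moreover $g(r,\alpha)=g(r,0)$ for $\alpha\le1$, and $g(r,r-1)=1/(r-1)$.
\end{prop}

They showed that $g(r,0)=1/(r-1)$ for $r=2,3$, but that $g(r,0)$ is larger than this for $r\ge4$, and indeed $g(r,0)\sim(\log r)/r$ as $r\to\infty$. Two problems were left open. The first is whether $(g(r,0)+o(1))\log_rd$ is a lower bound for all simple $r$-graphs, as they thought likely. The second is to prove their conjectured formula for~$g$. We settle both.

\subsection{List chromatic numbers}

\begin{thm}\label{thm:simple}
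Let $r\ge2$ be fixed. Every simple $r$-graph $G$ of average degree $d$ satisfies
$$\chi_l(G)\ge(g(r,0)+o(1))\log_rd,$$
where $o(1)\to0$ as $d\to\infty$. The constant $g(r,0)$ is best possible.
\end{thm}

This is the case $\alpha=1$ of our main theorem, which recovers the lower bound in Proposition~\ref{prop:MT} over the whole range of $\alpha$ from a condition on codegrees alone. The hypergraph need not be partite or regular, nothing is assumed about its independent sets, and it may have any number of vertices.

\begin{thm}\label{thm:main}
Let $r\ge2$ and $1\le\alpha\le r-1$ be fixed. Let $G$ be an $r$-graph of average degree $d>0$, and suppose that
\begin{equation}\label{eqn:codeg}
\Delta_j(G)\le d\,d_*^{\,-\min\{1,\,(j-1)/\alpha\}}\qquad\text{for }2\le j\le r.
\end{equation}
Then
$$\chi_l(G)\ge(g(r,\alpha)+o(1))\log_rd_*,$$
where $o(1)\to0$ as $d_*\to\infty$, uniformly in $G$. For every $r$ and $\alpha$ the constant $g(r,\alpha)$ is best possible.
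\end{thm}

Taking $\alpha=1$, we see that every $r$-graph satisfies $\chi_l(G)\ge(g(r,0)+o(1))\log_r(d/\Delta_2(G))$ as $d/\Delta_2(G)\to\infty$. Taking $\alpha=r-1$, we see that the constant $1/(r-1)$ in Proposition~\ref{prop:old}(a) does not require regularity. There is no similar strengthening of the upper bound in Proposition~\ref{prop:MT}, since Yu and Yu~\cite{YY} have constructed $d$-regular bipartite graphs with $\chi_l(G)/\log d\to\infty$.

The formula for $g$ in general is given by Theorem~\ref{thm:f}. For simple hypergraphs it takes the following form.

\begin{thm}\label{thm:g}
Let $\lambda_2=\lambda_3=0$, and for $r\ge4$ let $\lambda_r$ be the positive root of $1/\lambda-1/(e^\lambda-1)=1/(r-1)$. Then
$$g(r,0)=\frac{\log r}{(r-1)\log\bigl(r(e^{\lambda_r}+r-2)/(r-1)\bigr)-(r-2)\lambda_r}\,.$$
\end{thm}

For example, $g(4,0)=0.3807\ldots$, where Proposition~\ref{prop:old} gives $1/3$.

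The lower bound in~\cite{MT} is proved by ranking the colours according to their popularity in each class, and finding a colour whose densities in the $r$ classes are incompatible with property $I(r,n,d)$. These densities may be different powers of~$d$. An ordinary container theorem describes an independent set with a single amount of information, and so is sensitive to only one density. We use instead a nested sequence of descriptions of increasing length.

In~\S\ref{sec:pref} we determine $g$; this turns out to follow quickly from a theorem of Wang and Wang~\cite{WW}. The container theorem is stated in~\S\ref{sec:cont}, and Theorems~\ref{thm:simple} and~\ref{thm:main} are deduced from it in~\S\ref{sec:lb}. Its proof, in~\S\ref{sec:proof}, needs two lemmas: a sieve inequality (\S\ref{sec:sieve}) and a bound on the number of essentially different values of a sparse polynomial map (\S\ref{sec:poly}). We finish in~\S\ref{sec:rand} with a comment on random lists.

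Logarithms with no base are natural. We write $[n]=\{1,\dots,n\}$ and $x_+=\max\{x,0\}$, and abbreviate $S\cup\{i\}$ and $S\setminus\{i\}$ to $S+i$ and $S-i$. If $y$ is a real function on a set containing $S$, then $y(S)=\sum_{i\in S}y(i)$. Results in~\cite{MT} are numbered as in the arXiv version.

\section{Preference orders}\label{sec:pref}

An $(r,m)$-\emph{preference order} is an $r$-tuple of total orderings of $[m]$. It gives each element of $[m]$ a vector $(x_1,\dots,x_r)$, where $mx_i$ is the position of that element in the $i$th ordering. Given $0\le\theta\le1/r$, consider those vectors that lie in $[\theta,1]^r$, and take the largest value among them of the product of the $r-1$ smallest coordinates. The infimum of this quantity, over all $m$ and all preference orders, is denoted by $f(r,\theta)$. For $0<\alpha\le r-1$ the equation $\beta^\alpha=f(r,\beta)$ has a unique solution $\beta(\alpha)\in(0,1/r]$, and by definition
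$$g(r,\alpha)=-1/\log_rf(r,\beta(\alpha)).$$
This is constant for $0<\alpha\le1$, and $g(r,0)$ denotes the constant value.

Put $\bar\theta=1-1/r-(r-2)\theta$, so that $\bar\theta-\theta=(r-1)(1/r-\theta)$. Let $U$ be uniformly distributed on $[\theta,\bar\theta]$ and let
$$W(\theta)=\exp\bigl((r-1)\,\E\log U\bigr).$$
This is the function called $w(r-1,\theta)$ in~\cite{MT}. We need the following facts.

\begin{prop}[{\cite[Theorems 2.6, 7.2, 7.10 and Lemma 7.12]{MT}}]\label{prop:f}
Let $r\ge2$.
\begin{itemize}
\item[(a)] $f(r,\theta)$ is non-increasing in $\theta$, and $f(r,1/r)=r^{1-r}=W(1/r)$.
\item[(b)] For $\theta<1/r$, $f(r,\theta)$ is the infimum, over all $n$ and all partitions of $\{\theta+(1/r-\theta)j/n:j\in[(r-1)n]\}$ into sets of size $r-1$, of the largest product of the elements of a part.
\item[(c)] $f(r,\theta)\ge W(\theta)$.
\item[(d)] $f(r,\theta)$ is constant on $[0,\varphi]$, where $\varphi$ is the least solution of $\theta\bar\theta^{r-2}=f(r,\theta)$.
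\end{itemize}
\end{prop}

\begin{prop}[Wang and Wang~\cite{WW}]\label{prop:WW}
Let $X$ have a monotone density on $[0,\lambda]$, and suppose that $\lambda/k\le\E X\le\lambda-\lambda/k$. Then there are random variables $X_1,\dots,X_k$, each distributed as $X$, whose sum is constant.
\end{prop}

For $0<\theta\le1/r$ put $\lambda=\log(\bar\theta/\theta)$ and $X=\log(\bar\theta/U)$. If $\theta<1/r$ then $X$ has density proportional to $e^{-x}$ on $[0,\lambda]$, so $\E X=1-\lambda/(e^\lambda-1)$. The function $1/\lambda-1/(e^\lambda-1)$ decreases strictly from $1/2$ to $0$, its derivative being $1/(4\sinh^2(\lambda/2))-1/\lambda^2$. Also $W(\theta)=\bar\theta^{r-1}e^{-(r-1)\E X}$ and $\theta\bar\theta^{r-2}=\bar\theta^{r-1}e^{-\lambda}$. So, with $\lambda_r$ as in Theorem~\ref{thm:g} and $\phi=(1-1/r)/(e^{\lambda_r}+r-2)$, we have
\begin{equation}\label{eqn:phi}
\theta\bar\theta^{r-2}\ge W(\theta)\iff(r-1)\E X\ge\lambda\iff\lambda\le\lambda_r\iff\theta\ge\phi,
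\end{equation}
with equality throughout when $\theta=\phi$. The next theorem is therefore Conjecture~7.17 of~\cite{MT}.

\begin{thm}\label{thm:f}
For $r\ge2$ and $0\le\theta\le1/r$ we have $f(r,\theta)=W(\max\{\theta,\phi\})$.
\end{thm}
\begin{proof}
Suppose $\phi\le\theta<1/r$, which requires $r\ge4$. Then $\lambda/(r-1)\le\E X\le\lambda/2$. By Proposition~\ref{prop:WW} there is a random vector $(U_1,\dots,U_{r-1})$, with coordinates uniform on $[\theta,\bar\theta]$, whose product is constant; the constant must be $W(\theta)$. Take $n$ independent copies of the vector, and replace the $j$th smallest of the $(r-1)n$ numbers so obtained by $\theta+(1/r-\theta)j/n$. By the Glivenko--Cantelli theorem, applied to each coordinate, the largest change tends to zero almost surely as $n\to\infty$. Parts (b) and (c) of Proposition~\ref{prop:f} now give $f(r,\theta)=W(\theta)$. Part~(a) gives the same for $\theta=1/r$.

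If $0<\theta<\phi$ then $\theta\bar\theta^{r-2}<W(\theta)\le f(r,\theta)$ by~\eqref{eqn:phi}. Since also $f(r,0)>0$, we have $\varphi\ge\phi$, and part~(d) finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:g}]
We have $f(r,\phi)=\phi\bar\phi^{r-2}\le\phi$, so $\beta(1)\le\phi$. Hence $f(r,\beta(1))=\phi\bar\phi^{r-2}=\phi^{r-1}e^{(r-2)\lambda_r}$, which gives the formula for $g(r,1)=g(r,0)$.
\end{proof}

The function $g$ will enter the lower bound only through the next lemma.

\begin{lem}\label{lem:par}
Let $1\le\alpha\le r-1$ and $W=r^{-1/g(r,\alpha)}$. There are numbers $0<b_0\le a_0\le1/\alpha$ such that $W^{a_0}\le1/r$, such that $B_0=1-(r-1)b_0$ is at least $a_0-b_0$, and such that
$$\int_{b_0}^{a_0}W^x\,dx+(B_0-a_0+b_0)W^{a_0}=\frac{B_0}r.$$
\end{lem}
\begin{proof}
Let $\theta=\max\{\beta(\alpha),\phi\}$. By Theorem~\ref{thm:f}, $W(\theta)=W=\beta(\alpha)^\alpha\le\theta^\alpha$. Define $a_0$ and $b_0$ by $W^{a_0}=\theta$ and $W^{b_0}=\bar\theta$, so that $0<b_0\le a_0\le1/\alpha$. With $\nu=\log(1/W)$ we have $\nu(a_0-b_0)=\lambda$ and $\nu B_0=(r-1)\E X$, so $B_0\ge a_0-b_0$ by~\eqref{eqn:phi}. Finally, $\bar\theta-\theta-\lambda\theta=\int_\theta^{\bar\theta}\log(\bar\theta/u)\,du=(\bar\theta-\theta)\E X=(1/r-\theta)\nu B_0$. So $\nu$ times the left side of the displayed equation is $\bar\theta-\theta-\lambda\theta+\nu B_0\theta=\nu B_0/r$.
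\end{proof}

\section{Containers at many densities}\label{sec:cont}

Fix integers $a>b\ge1$ and $B\ge a-b$, and let $\rho$ be a large integer. Let $G$ be an $r$-graph with vertex set $V$, with $N$ vertices, with $m>0$ edges and with average degree $d=rm/N$. We assume that
\begin{equation}\label{eqn:rho}
\Delta_j(G)\le d\,\rho^{-\min\{B+(r-1)b,\ (j-1)a\}}\qquad\text{for }2\le j\le r.
\end{equation}

As in~\cite{ST2}, irregularity is handled by listing the vertices $v_1,\dots,v_N$ in order of non-increasing degree. The non-empty sets $K_i=\{v_j:2^i\le j<2^{i+1}\}$ are called \emph{blocks}. For $v\in K_i$ put $\mu(v)=(d+\deg(v_{2^i}))/m$. Then $\mu$ is constant on blocks, and
\begin{equation}\label{eqn:mu}
\mu(v)\ge\max\{d,\deg(v)\}/m,\qquad\mu(V)\le4r,
\end{equation}
the second inequality holding because $|K_i|\deg(v_{2^i})\le2\sum_{v\in K_{i-1}}\deg(v)$ for $i\ge1$.

The \emph{height} $h(K)$ of a block $K$ is the least integer $h\ge a$ with $|K|\le\rho^h$, and $h(v)$ is the height of the block containing~$v$. For any $h$, the blocks of size at most $\rho^h$ contain at most $3\rho^h$ vertices in all. There are $O(\log\rho)$ blocks of each height.

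Time runs through the values $t=0,1,\dots,\max_vh(v)$. At time $t$, the \emph{level} of $v$ is $x_t(v)=h(v)-t$, and its \emph{price} is
$$y_t(v)=\begin{cases}B&\text{if }x_t(v)\ge a,\\(x_t(v)-b)_+&\text{if }x_t(v)<a.\end{cases}$$
Prices never increase with time. We call $v$ \emph{active} at time $t$ if $b\le x_t(v)<a$. In that case $t\ge1$ and $y_{t-1}(v)\ge y_t(v)+1$.

Let $\Omega$ be a finite probability space in which all outcomes have positive probability. A \emph{filtration} is a sequence $\cF=(\cF_t)$ of partitions of $\Omega$, each refining the one before. It has \emph{cost} $\kappa$ if $\cF_t$ has at most $\exp(\kappa\rho^t)$ parts for every~$t$. Common refinements are denoted by $\vee$; taking them adds the costs. A sequence $(X_t)$ is \emph{adapted} to $\cF$ if $X_t$ is constant on each part of~$\cF_t$.

\begin{defn}\label{defn:sched}
Let $I$ be a random independent set of $G$, defined on $\Omega$. A \emph{schedule of cost} $\kappa$ for $I$ is a filtration of cost $\kappa$, together with an adapted sequence of vertex sets $Z_0\subset Z_1\subset\cdots$, such that at every outcome and every time
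$$Z_t\subset\{v:x_t(v)<a\}\qquad\text{and}\qquad|Z_t\cap I|\le\kappa\rho^t.$$
In particular $Z_0=\emptyset$. The \emph{score} of $v$ is the random variable $Y(v)=\min\{y_t(v):v\notin Z_t\}$.
\end{defn}

Thus $V\setminus Z_t$ is a container for all but about $\rho^t$ elements of $I$, and it can be named with about $\rho^t$ bits. A vertex of level $x$ lies in a block of size about $\rho^{t+x}$, so we think of the vertices put into $Z_t$ at level $x$ as lying where $I$ has density at most $\rho^{-x}$. The earlier a vertex is put in, the higher its score. The theorem says that the total score on an average edge can be made nearly~$B$.

\begin{thm}\label{thm:cont}
There is a number $\rho_0=\rho_0(r,a,b,B)$ such that, if $\rho\ge\rho_0$ and $G$ satisfies~\eqref{eqn:rho}, then every random independent set has a schedule of cost $\sqrt\rho$ with
$$\frac1m\,\E\sum_{v\in V}\deg(v)Y(v)\ge B-r-1.$$
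\end{thm}

\section{A lower bound}\label{sec:lb}

Like the arguments of~\cite{A,ST2,MT}, ours uses random lists. If $G$ can often be coloured, then each colour class has a schedule. A vertex that lies in $Z_t$ for a proportion $\zeta$ of the colours has its whole list among those colours with probability about $\zeta^\ell$, and few vertices can be in this position. This limits the scores.

\begin{thm}\label{thm:lb}
Let $r\ge2$, $1\le\alpha\le r-1$ and $0<\epsilon<1/2$, and let $d_*$ be sufficiently large. Let $G$ be an $r$-graph of average degree $d>0$ satisfying~\eqref{eqn:codeg}, and let $\ell=\lfloor(1-2\epsilon)g(r,\alpha)\log_rd_*\rfloor$. If the lists $L(v)$ are independent uniformly random $\ell$-subsets of $[\ell^2]$, then $G$ is $L$-choosable with probability at most $1/d_*$.
\end{thm}
\begin{proof}
Take $W,a_0,b_0,B_0$ from Lemma~\ref{lem:par}. Let $n$ be a large integer depending on $r$, $\alpha$ and $\epsilon$, let $d_*$ be large in terms of $n$, and put
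$$a=\lfloor na_0\rfloor+1,\quad b=\lfloor nb_0\rfloor,\quad B=\lceil nB_0+\sqrt n\,\rceil,\quad\rho=\lfloor d_*^{(1-\epsilon)/n}\rfloor.$$
Then $a>b\ge1$ and $B\ge a-b$. Also $(1-\epsilon)a\le n/\alpha$ and $(1-\epsilon)(B+(r-1)b)\le n$, so~\eqref{eqn:codeg} implies~\eqref{eqn:rho}.

For $b\le x<a$ let $\zeta_x=\rho^{(3-x)/\ell}+1/\ell$. As $d_*\to\infty$ this tends to $W^{\eta}$, where
$$\eta=\frac{(1-\epsilon)(x-3)}{(1-2\epsilon)n}\ge\frac{x+1}n+\epsilon b_0-O(1/n).$$
So $\zeta_x\le(1-\delta)W^{(x+1)/n}$, where $\delta=1-W^{\epsilon b_0/2}>0$ does not depend on~$n$. By Lemma~\ref{lem:par},
\begin{equation}\label{eqn:Ybar}
\begin{split}
\bar Y&:=\sum_{x=b}^{a-2}\zeta_x+(B-a+b+1)\zeta_{a-1}\\
&\le(1-\delta)\Bigl(\frac{nB_0}r+\sqrt n\,W^{a_0}+O(1)\Bigr)\le(1-\delta)\Bigl(\frac Br+O(1)\Bigr).
\end{split}
\end{equation}
Since $B\ge\sqrt n$ and $n$ is large, it follows that $r\bar Y\le B-r-2$.

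Let $\Omega$ be the set of assignments $L$ for which $G$ is $L$-choosable, and suppose that it has probability more than $1/d_*$. Give $\Omega$ the uniform distribution, and fix a proper colouring for each $L\in\Omega$. For each $c\in[\ell^2]$, apply Theorem~\ref{thm:cont} to the set $I^c$ of vertices of colour $c$, obtaining sets $Z^c_t$ and scores $Y^c$. Let $\Gamma_t(v)=\{c:v\in Z_t^c\}$. As $L$ ranges over $\Omega$, there are at most $\exp(\ell^2\rho^{t+1/2})$ possibilities for the function $\Gamma_t$. If $L(v)\subset\Gamma_t(v)$, then $v\in Z^c_t\cap I^c$ for some $c$; so at most $\ell^2\rho^{t+1/2}$ vertices have this property.

Call a block \emph{small} if it has at most $\rho^{a-1}$ vertices. Every degree is at most $N\Delta_2(G)\le rm\rho^{-a}$, because $B+(r-1)b\ge a$. So the degrees in the small blocks sum to at most $3rm/\rho$.

Let $K$ be a block that is not small, so $|K|>\rho^{h(K)-1}$. Let $b\le x<a$ and $t=h(K)-x$, and call $v\in K$ \emph{$x$-bad} if $|\Gamma_t(v)|\ge\zeta_x\ell^2$. Fix one possible value $\Gamma$ of $\Gamma_t$ for which at least $|K|/\rho$ vertices of $K$ are $x$-bad. For the original, unconditioned, random lists, the events $L(v)\subset\Gamma(v)$ are independent, and for an $x$-bad vertex the probability is at least $(\zeta_x-1/\ell)^\ell=\rho^{3-x}$. The expected number of these events that occur is thus at least $\rho^{t+1}$. By Chernoff's bound~\cite[Theorem~2.8]{JLR}, the probability that at most $\ell^2\rho^{t+1/2}$ occur is at most $\exp(-\rho^{t+1}/8)$. Summing over $\Gamma$, we see that in $\Omega$ the probability that $K$ has at least $|K|/\rho$ $x$-bad vertices is at most
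$$d_*\exp\bigl(\ell^2\rho^{t+1/2}-\rho^{t+1}/8\bigr)\le1/\rho.$$
So the expected $\mu$-weight of the $x$-bad vertices in $K$ is at most $2\mu(K)/\rho$.

By~\eqref{eqn:mu}, the vertices that are in small blocks or are $x$-bad for some $x$ therefore have expected degree sum $O(m/\rho)$. For every vertex $v$, Definition~\ref{defn:sched} gives
$$Y^c(v)=\sum_{x=b}^{a-2}\mathbf 1[v\in Z^c_{h(v)-x}]+(B-a+b+1)\,\mathbf 1[v\in Z^c_{h(v)-a+1}].$$
So for each of the remaining vertices the average of $Y^c(v)$ over $c$ is at most $\bar Y$. Averaging the conclusion of Theorem~\ref{thm:cont} over $c$, we obtain $B-r-1\le r\bar Y+O(1/\rho)\le B-r-2+O(1/\rho)$, a contradiction.
\end{proof}

\begin{proof}[Proofs of Theorems~\ref{thm:simple} and~\ref{thm:main}]
The bound in Theorem~\ref{thm:main} follows from Theorem~\ref{thm:lb}, and that in Theorem~\ref{thm:simple} is the case $\alpha=1$, $d_*=d$. The simple regular $r$-graphs of Proposition~\ref{prop:MT} show that $g(r,0)$ is best possible. For $1\le\alpha\le r-1$, take the random $r$-partite $r$-graph with classes of size $n$ and expected degree $n^\alpha$. By Chernoff's bound, it almost surely has $d\sim n^\alpha$ and $\Delta_j\le\max\{1,n^{\alpha-j+1}\}\log^2n$ for all $j\ge2$. So it satisfies~\eqref{eqn:codeg} with $d_*=d/(\log n)^{2r}$, and by Proposition~\ref{prop:MT} its list chromatic number is $(g(r,\alpha)+o(1))\log_rd_*$.
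\end{proof}

\section{A sieve}\label{sec:sieve}

In the proof of Theorem~\ref{thm:cont} we shall follow an edge through time, and will need it to avoid the sets $Z_t$ while its expected score stays below an allowance~$A$. This would be easy if its vertices behaved independently, but we shall have only a limited amount of independence. The next lemma says that a limited amount is enough. Its proof starts from the expression $P^2(1-\sum\xi_i)$ of Selberg's lower bound sieve~\cite{S}, and adds a correction that keeps track of the score.

Given positive integers $A,y_1,\dots,y_k$, we call $S\subset[k]$ \emph{light} if $y(S)<A$.

\begin{lem}\label{lem:sieve}
There is a constant $C=C(r,B)$ with the following property. Let $k\le r$, let $A$ and $y_1\le\dots\le y_k$ be integers in $[1,B]$, and let $p\in[0,1-1/B]^k$ satisfy $y\cdot p\le A$. Then there are polynomials $Q_i(z_1,\dots,z_{i-1})$, $i\in[k]$, such that
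\begin{equation}\label{eqn:sieve}
C\,\mathbf 1[\max_iz_i<1]\,(A-y\cdot z)_+\ \ge\ (A-y\cdot p)+\sum_{i=1}^kQ_i\cdot(z_i-p_i)
\end{equation}
for all $z\in[0,1]^k$. Each $Q_i$ has degree at most two in each variable and coefficients at most $C$ in absolute value, and the variables in each of its monomials are indexed by a union of two light sets.
\end{lem}
\begin{proof}
For light $S$ put $s_S=A-y(S)\ge1$. All sums over $S$ below are over light sets. Define
$$P(z)=\sum_Ss_S\prod_{i\in S}\frac{p_i-z_i}{1-p_i},\qquad\pi_S(z)=\prod_{i\in S}z_i(1-z_i).$$
Let $P_S$ be the derivative of $P$ with respect to all the variables $z_i$, $i\in S$; it vanishes unless $S$ is light. Let $\xi_1,\dots,\xi_k$ be independent Bernoulli variables with means $z_1,\dots,z_k$, put $\eta_i(S)=(y_i/s_S-1)_+$, and define
$$F_0(z)=\E\Bigl[P(\xi)^2\Bigl(1-\sum_i\xi_i\Bigr)\Bigr],\qquad F_i(z)=z_i\sum_{S\not\ni i}\eta_i(S)\,\pi_SP_S^2,$$
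and $F=F_0-\sum_{i=1}^kF_i$. The coefficients of $F$ are bounded in terms of $r$ and $B$. The variables in each of its monomials are indexed by a subset of some $S\cup S'\cup\{j\}$ with $S$ and $S'$ light. If some $z_i=1$ then $F(z)\le F_0(z)\le0$.

We claim that $F$ has degree at most two in each variable, and is convex in each variable separately on $[0,1]^k$. The polynomial $F_0$ is multilinear. If $\eta_i(S)>0$ then $S+i$ is not light, so $P_S$ does not involve $z_i$; hence $F_i$ is linear in $z_i$. For $j\ne i$, pairing the terms $S$ and $S+j$ gives
$$\frac{\partial^2F_i}{\partial z_j^2}=2z_i\sum\pi_SP_{S+j}^2\bigl(\eta_i(S)-\eta_i(S+j)\bigr)\le0,$$
the sum being over those $S$ with $i,j\notin S$ and $S+j$ light. This proves the claim.

Next we rewrite $F$. From $P(\xi)=\sum_SP_S(z)\prod_{i\in S}(\xi_i-z_i)$ we obtain
$$\E P(\xi)^2=\sum_S\pi_SP_S^2,\qquad\E\,\xi_iP(\xi)^2=z_i\sum_{S\not\ni i}\pi_S\bigl(P_S+(1-z_i)P_{S+i}\bigr)^2.$$
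Let $S\not\ni i$ be light, and write $u=P_S$ and $u'=(1-z_i)P_{S+i}$. If $S+i$ is not light, then $u'=0$ and $(u+u')^2+\eta_i(S)u^2=y_iu^2/s_S$. If $S+i$ is light, then $\eta_i(S)=0$ and, since $s_S-s_{S+i}=y_i$,
$$(u+u')^2=\frac{y_iu^2}{s_S}-\frac{y_iu'^2}{s_{S+i}}+s_Ss_{S+i}\Bigl(\frac u{s_S}+\frac{u'}{s_{S+i}}\Bigr)^2.$$
Now $z_i\pi_Su'^2=(1-z_i)\pi_{S+i}P_{S+i}^2$. So, apart from the final squares, the coefficient of $\pi_SP_S^2/s_S$ in $F$ is $s_S-\sum_{i\notin S}y_iz_i+\sum_{i\in S}y_i(1-z_i)=A-y\cdot z$. That is,
$$F=(A-y\cdot z)\sum_S\frac{\pi_SP_S^2}{s_S}-\sum z_i\pi_Ss_Ss_{S+i}\Bigl(\frac{P_S}{s_S}+\frac{(1-z_i)P_{S+i}}{s_{S+i}}\Bigr)^2,$$
where the last sum is over $i\notin S$ with $S+i$ light. It follows that $F(z)$ is at most the left side of~\eqref{eqn:sieve}, for suitable~$C$. Moreover $P_S(p)=(-1)^{|S|}s_S/\prod_{i\in S}(1-p_i)$, so the squares in the last sum vanish at $z=p$. The term $S=\emptyset$ then shows that $F(p)\ge A(A-y\cdot p)\ge A-y\cdot p$.

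Let $Q_i=(\partial F/\partial z_i)(z_1,\dots,z_{i-1},p_i,\dots,p_k)$. Changing the coordinates from $p$ to $z$ one at a time, and using convexity, we get $F(z)\ge F(p)+\sum_iQ_i\cdot(z_i-p_i)$, which proves~\eqref{eqn:sieve}.

Finally, let $T\subset[i-1]$ index the variables in a monomial of $Q_i$. Then $T+i\subset S\cup S'\cup\{j\}$ with $S$ and $S'$ light. If $j\notin T$ then $T\subset S\cup S'$. If $j\in T$ then $j<i$, and we may suppose that $i\in S$; now $S-i+j$ is light because $y_j\le y_i$, and $T\subset(S-i+j)\cup S'$. Subsets of light sets are light, so in both cases $T$ is a union of two light sets.
\end{proof}

\section{Sparse polynomial maps}\label{sec:poly}

The independence needed for Lemma~\ref{lem:sieve} will come from the fact that certain polynomial maps take few essentially different values. Sampling the variables at random would show this for monomials indexed by one light set, but we need two. The device that doubles the degree is due to Kerenidis and de Wolf~\cite{KW}, in their work on locally decodable codes, and it was developed by Bri\"et and Gopi~\cite{BG} to bound the Gaussian width of polynomial images of the cube. Lemma~\ref{lem:net} is a weighted version of their idea, with no loss depending on the number of variables. We use two standard inequalities.

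\begin{prop}[{\cite[Theorem~3.18]{LT}, \cite[Theorem~4.1.1]{T}}]\label{prop:gauss}
Let $(\gamma_v)_{v\in V}$ be a finite family of independent standard Gaussian variables.
\begin{itemize}
\item[(a)] If $X\subset\mathbb R^V$ is bounded and $\omega=\E\sup_{x\in X}\sum_v\gamma_vx_v$, then $X$ can be covered by $\exp(O(\omega^2/\delta^2))$ Euclidean balls of radius $\delta$, the implied constant being absolute.
\item[(b)] If $H_v$ are real symmetric $n\times n$ matrices, then the operator norm satisfies $\E\|\sum_v\gamma_vH_v\|\le(2\log(2n)\sum_v\|H_v\|^2)^{1/2}$.
\end{itemize}
\end{prop}

\begin{lem}\label{lem:net}
Let $U$ be a finite set, and let $q_u\in[\rho^{-a},1]$, $u\in U$, have sum at most $s$, where $s\ge1$. For each $v\in V$ let
$$\Phi_v(z)=\sum_{j\in J_v}c_j\prod_{u\in S_j\cup S'_j}z_u,\qquad c(v)=\sum_{j\in J_v}|c_j|,$$
where $J_v$ is a finite index set and $S_j,S'_j$ are disjoint subsets of $U$ with $|S_j\cup S_j'|\le r$. Suppose that $c(v)\le C\mu(v)$, and that
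\begin{equation}\label{eqn:spread}
\sum_{j\in J_v:\ \tau\subset S_j\cup S'_j}|c_j|\le C\rho^{-1}\mu(v)\prod_{u\in\tau}q_u
\end{equation}
whenever $\tau$ is a non-empty subset of $S_i$ or of $S'_i$ for some $i\in J_v$. Then there is a set $\mathcal N\subset\mathbb R^V$ of size $\exp(O(s\log^5\rho))$ such that, for each $z\in[0,1]^U$, some $\psi\in\mathcal N$ satisfies
$$\sum_v\frac{(\Phi_v(z)-\psi(v))^2}{\mu(v)}=O(\log^{-2}\rho)\sum_vc(v).$$
The implied constants depend only on $r$, $a$ and $C$.
\end{lem}
\begin{proof}
We work in the tensor product of copies of $\mathbb R^2$ indexed by $U$, whose standard basis is indexed by the subsets of~$U$. Given $z$, choose $\vartheta_u\in[0,\pi/4]$ with $\sin2\vartheta_u=\sqrt{q_u}\,z_u$, and let $\xi$ be the tensor product of the unit vectors $\xi_u=(\cos\vartheta_u,\sin\vartheta_u)$. Let $E_u$ act on the $u$th factor by $(x,y)\mapsto2q_u^{-1/2}(y,0)$. Since $\sin\vartheta_u\le\sqrt{q_u}$, we have
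$$\langle\xi_u,E_u\xi_u\rangle=z_u,\quad\|E_u\xi_u\|^2\le4,\quad\|E_u^*\xi_u\|^2\le4/q_u,\quad\langle E_u^*\xi_u,E_u\xi_u\rangle=0.$$
Let $T_j=\prod_{u\in S_j}E_u^*\prod_{u\in S'_j}E_u$, so that $t_j=\langle\xi,T_j\xi\rangle$ is the $j$th monomial evaluated at~$z$. Then
$$\Bigl\|\Bigl(\sum_{j\in J_v}c_jT_j-\Phi_v(z)\Bigr)\xi\Bigr\|^2=\sum_{i,j\in J_v}c_ic_j\bigl(\langle T_i\xi,T_j\xi\rangle-t_it_j\bigr).$$
The inner product is a product of non-negative factors, one for each $u\in U$. The bracket therefore vanishes if $S_i\cup S'_i$ and $S_j\cup S'_j$ are disjoint. Otherwise let $\tau=S_i\cap S_j$ if this is non-empty, and let $\tau$ consist of any one common element if not. Then the bracket is at most $4^r/\prod_{u\in\tau}q_u$ in absolute value. For given $i$ there are at most $2^r$ choices of $\tau$, so by~\eqref{eqn:spread} the whole sum is at most $8^rC\rho^{-1}\mu(v)c(v)$. The same holds with $T_j^*$ in place of $T_j$. Hence the symmetric operator $H_v=\frac12\sum_{j\in J_v}c_j(T_j+T_j^*)$, which does not depend on $z$, satisfies
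\begin{equation}\label{eqn:eig}
\|(H_v-\Phi_v(z))\xi\|^2\le8^rC\rho^{-1}\mu(v)c(v).
\end{equation}
Replace each eigenvalue of $H_v$ by the nearest point of $[-c(v),c(v)]$. As $\Phi_v(z)$ lies in this interval, \eqref{eqn:eig} remains true, and now $\|H_v\|\le c(v)$.

The squares of the coordinates of $\xi$ form the distribution of a random subset of $U$ with mean size $\sum_u\sin^2\vartheta_u\le s$. Let $\mathcal S$ be the subspace spanned by the subsets of size at most $s\log^2\rho$, and let $\xi'$ be the projection of $\xi$ onto $\mathcal S$. By Markov's inequality $\|\xi-\xi'\|\le1/\log\rho$. With~\eqref{eqn:eig} and $c(v)\le C\mu(v)$, this gives
\begin{equation}\label{eqn:approx}
\bigl(\langle\xi',H_v\xi'\rangle-\Phi_v(z)\bigr)^2=O(\log^{-2}\rho)\,\mu(v)c(v).
\end{equation}
Since $|U|\le s\rho^a$, the dimension of $\mathcal S$ is at most $\rho^{as\log^2\rho}(1+\rho^{-a})^{|U|}=\exp(O(s\log^3\rho))$.

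Let $X$ be the set of vectors $(\langle\chi,H_v\chi\rangle/\sqrt{\mu(v)})_{v\in V}$, where $\chi$ ranges over the unit ball of $\mathcal S$. Apply Proposition~\ref{prop:gauss}(b) to the compressions of the operators $H_v/\sqrt{\mu(v)}$ to $\mathcal S$. In the notation of part~(a), we get $\omega^2=O(s\log^3\rho)\sum_vc(v)$. So $X$ is covered by $\exp(O(s\log^5\rho))$ balls of squared radius $\log^{-2}\rho\sum_vc(v)$. Multiply the $v$th coordinate of each centre by $\sqrt{\mu(v)}$ to obtain $\mathcal N$; by~\eqref{eqn:approx} it has the required property.
\end{proof}

\section{Proof of the container theorem}\label{sec:proof}

In outline, we choose a schedule that cannot be appreciably improved, and suppose that the average edge has a low score. We then follow the edges of low expected score through time. If a vertex is about to enter $Z_t$, we delete it from its edges, keeping only the links of a few vertices that belong to $I$. Otherwise we wait one unit of time, using the last two sections to show that many edges survive. Eventually all $r$ vertices have been deleted, and we have found an edge inside~$I$.

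Suppose, then, that Theorem~\ref{thm:cont} fails for some $r,a,b,B$. Then $B>r+1$, and there is a sequence of counterexamples $(G,I,\rho)$ with $\rho\to\infty$. Everything in this section is tacitly indexed by this sequence, or by a subsequence of it. Asymptotic notation refers to the sequence, and constants do not depend on the term of the sequence, the outcome, the time or the vertex.

\subsection{Choosing the schedule}

We make two choices, each by an increment argument of the kind familiar from regularity lemmas~\cite{FK}. Let $\Lambda=\lfloor\rho^{1/10}\rfloor$.

Let $\Psi(\kappa)$ be the maximum of $\E\sum_v\mu(v)Y(v)$ over all schedules of cost $\kappa$. It is non-decreasing and lies in $[0,4rB]$, so there is some $\kappa\le\Lambda^4$ with
\begin{equation}\label{eqn:Psi}
\Psi(\kappa+\Lambda^3)-\Psi(\kappa)\le4rB/\Lambda.
\end{equation}
Fix a schedule $(\cF,Z)$ attaining $\Psi(\kappa)$. From now on $Y$ denotes its score. As $\kappa\le\sqrt\rho$ and we have a counterexample,
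\begin{equation}\label{eqn:low}
\frac1m\,\E\sum_v\deg(v)Y(v)<B-r-1.
\end{equation}

Next, let $\mathcal E_t(\kappa')$ be the maximum of $\sum_v\mu(v)\,\E[\E(Y(v)\mid\cF_t\vee\cP)^2]$ over all partitions $\cP$ of $\Omega$ with at most $\exp(\kappa'\rho^t)$ parts. It is non-decreasing in $\kappa'$ and lies in $[0,4rB^2]$. Put $\kappa_i=1+2i\Lambda$ for $0\le i\le\Lambda$. Since $2\kappa_\Lambda\le\rho$, we have $\mathcal E_t(\kappa_\Lambda)\le\mathcal E_{t+1}(\kappa_0)$. So there is some $i<\Lambda$ with
\begin{equation}\label{eqn:energy}
\sum_t\bigl(\mathcal E_t(\kappa_{i+1})-\mathcal E_t(\kappa_i)\bigr)\le4rB^2/\Lambda.
\end{equation}
Let $\cP_t$ attain $\mathcal E_t(\kappa_i)$. The filtration $(\cP_0\vee\dots\vee\cP_t)$ has cost $\kappa_i+1$. Define
$$\cG_t=\cF_t\vee\cP_0\vee\dots\vee\cP_t,\qquad M_t(v)=\E(Y(v)\mid\cG_t).$$
Each $(M_t(v))_t$ is a martingale with values in $[0,B]$, so
\begin{equation}\label{eqn:mart}
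\E\sum_{t,v}\mu(v)(M_{t+1}(v)-M_t(v))^2\le4rB^2.
\end{equation}

Call a sequence $(X_t)$ of random variables \emph{cheap} if it is adapted to $\cG\vee\cH$ for some filtration $\cH$ of cost $(\log\rho)^{O(1)}$. A bounded number of cheap sequences can share the same $\cH$. Moreover, for such an $\cH$, any sequence $(X'_t)$ in which $X'_t$ takes at most $\exp(\rho^t(\log\rho)^{O(1)})$ values on each part of $\cG_t\vee\cH_t$ is cheap. To see this, number the values of $X_t'$ on each part, refine $\cH_t$ by the numbers obtained at times $0,\dots,t$, and note that $1+\rho+\dots+\rho^t\le2\rho^t$.

For a sequence of random functions $\psi_t:V\to\mathbb R$, write $\|\psi\|^2=\E\sum_{t,v}\psi_t(v)^2/\mu(v)$. The point of our two choices is that cheap information is of no further use.

\begin{lem}\label{lem:stable}
\begin{itemize}
\item[(a)] Let $(X_t)$ be a cheap sequence of sets, where $X_t$ consists of vertices active at time $t$, $X_t\cap Z_t=\emptyset$ and $|X_t\cap I|=O(\rho^t)$. Then $\E\,\mu(\bigcup_tX_t)=o(1)$.
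\item[(b)] If $(\psi_t)$ is cheap and $\|\psi\|=O(1)$, then $\E\sum_{t,v}\psi_t(v)(Y(v)-M_t(v))=o(1)$.
\end{itemize}
\end{lem}
\begin{proof}
Let $\cH$ witness the cheapness; we may assume that it has cost $\Lambda$. Note that $\kappa_i+1+\Lambda\le\kappa_{i+1}\le\Lambda^3$.

For (a), the filtration $\cG\vee\cH$ and the sets $Z_t\cup X_0\cup\dots\cup X_t$ form a schedule of cost $\kappa+\Lambda^3$. No score has decreased. If $v\in X_t$, then the old score of $v$ is at most $y_t(v)$, and the new score is at least $y_{t-1}(v)\ge y_t(v)+1$. Now apply~\eqref{eqn:Psi}.

For (b), let $M'_t(v)=\E(Y(v)\mid\cG_t\vee\cH_t)$. By Pythagoras' theorem, $\sum_v\mu(v)\E(M'_t(v)-M_t(v))^2\le\mathcal E_t(\kappa_{i+1})-\mathcal E_t(\kappa_i)$. The expectation in (b) is unchanged if $Y(v)$ is replaced by $M'_t(v)$, so the result follows from~\eqref{eqn:energy} and the Cauchy--Schwarz inequality.
\end{proof}

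\subsection{Systems}

Let $w=(w_t)$ be a sequence of random non-negative functions on the $k$-subsets of $V$. Its \emph{support}, at a given outcome, is the set of pairs $(t,\sigma)$ with $w_t(\sigma)>0$. We write
$$\deg_w(\tau)=\sum_t\sum_{\sigma\supset\tau}w_t(\sigma),\qquad|w|=\deg_w(\emptyset).$$

\begin{defn}\label{defn:sys}
Let $0\le k\le r$ and $1\le A\le B-k$ be integers, and put $R=A+k+(k-1)b$. We call $w$ a $(k,A)$-\emph{system} if it is cheap and, for some constant $C$, the following hold at every outcome.
\begin{itemize}
\item[(S1)] If $(t,\sigma)$ is in the support, then $\sigma\cap Z_t=\emptyset$, $x_t(v)\ge b$ for all $v\in\sigma$, and there is an edge $e\supset\sigma$ of $G$ with $e\setminus\sigma\subset I$.
\item[(S2)] $\deg_w(\tau)\le C\rho^{-\min\{R,\,(|\tau|-1)a\}}\min_{u\in\tau}\mu(u)$ for every non-empty set $\tau$.
\end{itemize}
The \emph{value} of $w$ is $\E\sum_{t,\sigma}w_t(\sigma)(A-Y(\sigma))$, and $w$ is \emph{positive} if its value is at least some positive constant. The \emph{rank} of $w$ is the largest value ever taken by $\sum_{v\in\sigma}\min\{x_t(v),a\}$ for a pair in the support.
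\end{defn}

If $k=0$ then (S1) forces $w=0$, because $I$ is independent; so a positive system has $k\ge1$. For $k\ge1$, (S2) gives $\deg_w(\{v\})\le C\mu(v)$, and so $|w|=O(1)$. Lemma~\ref{lem:stable}(b), applied to $\psi_t(v)=\sum_{\sigma\ni v}w_t(\sigma)$, then shows that the value of $w$ is
\begin{equation}\label{eqn:value}
\E\sum_{t,\sigma}w_t(\sigma)(A-M_t(\sigma))+o(1).
\end{equation}

Call a system \emph{firm} if there is a constant $\gamma>0$ such that $\E|w|\ge\gamma$ and $A-M_t(\sigma)\ge\gamma$ throughout the support. By~\eqref{eqn:value}, a firm system is positive. Conversely, a positive system becomes firm when we discard the pairs for which $A-M_t(\sigma)$ is below a suitably small positive constant; this follows from~\eqref{eqn:value}, since $|w|=O(1)$ and $A-M_t(\sigma)\le B$.

A vertex $v$ of a pair $(t,\sigma)$ is \emph{ripe} if $M_t(v)>y_t(v)-1$. In a firm system a ripe vertex is active, for otherwise $M_t(v)>B-1\ge A$.

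\subsection{Deleting a vertex}

The next lemma is proved by a greedy procedure with degree thresholds, in the manner of the container algorithms of~\cite{BMS,ST2}.

\begin{lem}\label{lem:delete}
Let $w$ be a firm $(k,A)$-system and let $b\le x<a$. Suppose that every pair in the support has a ripe vertex of level $x$. Then there is a positive system of smaller rank.
\end{lem}
\begin{proof}
In each pair of the support, call the first ripe vertex of level $x$ the \emph{leader}. The \emph{link} of a vertex $v$ consists of the sets $\sigma-v$ for which $(t,\sigma)$ is in the support and has leader $v$; here necessarily $t=h(v)-x$. We give $\sigma-v$ the weight $w_t(\sigma)$.

Put $A'=A-(x-b)+1$. For a set $\sigma-v$ in the link of $v$, ripeness gives
\begin{equation}\label{eqn:firm}
A'-M_t(\sigma-v)>A-M_t(\sigma)\ge\gamma.
\end{equation}
So $1\le A'\le B-(k-1)$. We shall construct a $(k-1,A')$-system $w'$. Its parameter in Definition~\ref{defn:sys} is $A'+(k-1)+(k-2)b=R-x$.

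Start with $w'=0$. With $C$ the constant of $w$, call a non-empty set $\tau$ \emph{full} once $\deg_{w'}(\tau)$ has reached
$$\operatorname{cap}(\tau)=C\rho^{-\min\{R-x,\,(|\tau|-1)a\}}\min_{u\in\tau}\mu(u).$$
Call a set \emph{free} if it has no full subset. Let $\epsilon=\gamma/8r$. Go through the vertices in a fixed order of non-decreasing height. On reaching a vertex $v$, in block $K$ say, we \emph{query} it if both of the following hold:
\begin{itemize}
\item fewer than $\rho^{-x}|K|$ vertices of $K$ have been chosen so far;
\item the free sets in the link of $v$ have total weight at least $\epsilon\mu(v)$.
\end{itemize}
If $v$ is queried and $v\in I$, then we \emph{choose} $v$, and for all the free sets $\sigma-v$ in its link we simultaneously add $\rho^xw_t(\sigma)$ to $w'_t(\sigma-v)$, where $t=h(v)-x$.

Let $X_t$ be the set of queried vertices of height $t+x$. These are active at time $t$ and, by (S1), are not in $Z_t$. There are at most $3\rho^{t+x}$ vertices of that height, in $O(\log\rho)$ blocks, and $t\ge1$. So the set $X_t\cap I$ of chosen vertices has at most $4\rho^t$ elements, and there are $\exp(O(\rho^t\log\rho))$ possibilities for it. Knowing these sets, and $w$ and $M$, up to time $t$, we can replay the procedure and recover $X_t$ and $w'_t$. Hence $(X_t)$ and $w'$ are cheap, and $\E\,\mu(\bigcup_tX_t)=o(1)$ by Lemma~\ref{lem:stable}(a).

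Property (S1) holds for $w'$ because chosen vertices lie in $I$. Choosing $v$ adds nothing to the degree of a full set. It adds at most $\rho^x\deg_w(\tau+v)$ to the degree of any other non-empty set $\tau\not\ni v$, and this is at most $\operatorname{cap}(\tau)$ by (S2), since $x<a$. So $w'$ satisfies (S2) with constant $2C$.

It remains to bound $|w'|$ from below. Each pair in the support of $w$ is of at least one of four kinds, and we bound the total weight of each kind.
\begin{itemize}
\item[(i)] Its leader was queried. The weight is at most $C\mu(\bigcup_tX_t)$.
\item[(ii)] Its leader lies in a block $K$ from which at least $\rho^{-x}|K|$ vertices were chosen. Such a block contributes at least $\epsilon\mu(K)$ to $|w'|$, so the weight is at most $(C/\epsilon)|w'|$.
\item[(iii)] Its leader $v$ failed the second condition for a query, and $\sigma-v$ was free at that moment. The weight is at most $\epsilon\mu(V)\le\gamma/2$.
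\item[(iv)] It contains a set $\tau$ that is full at the end. For such a set $\deg_w(\tau)\le\operatorname{cap}(\tau)\le\deg_{w'}(\tau)$, so the weight is at most $\sum_\tau\deg_{w'}(\tau)\le2^r|w'|$.
\end{itemize}
Taking expectations, $\gamma\le o(1)+\gamma/2+(C/\epsilon+2^r)\E|w'|$. Together with~\eqref{eqn:firm}, this shows that $w'$ is firm, and so positive. Its rank is smaller because a vertex of level $x\ge1$ has been removed from every pair.
\end{proof}

\subsection{Waiting}

\begin{lem}\label{lem:wait}
Let $w$ be a firm $(k,A)$-system. Suppose that every pair in the support has a vertex of level at most $a$, and that none has a ripe vertex. Then there is a positive system of smaller rank.
\end{lem}
\begin{proof}
Let $(t,\sigma)$ be in the support. Label the vertices of $\sigma$ as $u_1,\dots,u_k$ in order of non-decreasing price, breaking ties in a fixed way, and put
$$y_i=y_t(u_i),\qquad p_i=M_t(u_i)/y_i,\qquad z_i=M_{t+1}(u_i)/y_i.$$
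As no vertex is ripe, we have $y_i\ge1$, so $x_t(u_i)\ge b+1$, and also $p_i\le1-1/B$. On the event $u_i\notin Z_t$ we have $Y(u_i)\le y_i$, with equality if $u_i\in Z_{t+1}$. Since $Z$ is adapted to $\cG$, it follows that $z_i\in[0,1]$, and that $z_i=1$ if $u_i\in Z_{t+1}$.

Define $w'_{t+1}(\sigma)=w_t(\sigma)$ if $\sigma\cap Z_{t+1}=\emptyset$ and $M_{t+1}(\sigma)<A$, and let $w'$ be zero elsewhere. Then $w'$ is a $(k,A)$-system. Its rank is smaller than that of $w$, because every pair had a vertex of level at most~$a$. We show that it is positive.

Apply Lemma~\ref{lem:sieve} to each pair, multiply~\eqref{eqn:sieve} by $w_t(\sigma)$, sum, and take expectations. This gives
\begin{equation}\label{eqn:wait}
C\,\E\sum_{t,\sigma}w'_{t+1}(\sigma)(A-M_{t+1}(\sigma))\ge\gamma^2+\E\sum_{t,v}\psi_t(v)(M_{t+1}(v)-M_t(v)),
\end{equation}
where $\psi_t(v)$ is the sum of $w_t(\sigma)Q_i(z_1,\dots,z_{i-1})/y_i$ over all $\sigma\ni v$, and $i$ is the position of $v$ in~$\sigma$. By~\eqref{eqn:value}, it is enough to prove that the last term in~\eqref{eqn:wait} is $o(1)$. The difficulty is that $\psi_t$ depends on $M_{t+1}$, so $\psi$ need not be cheap.

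Let $w$ be adapted to $\cG\vee\cH$, where $\cH$ has cost $(\log\rho)^{O(1)}$. Fix $t$ and a part of $\cG_t\vee\cH_t$, so that $w_t$, $M_t$ and all the polynomials $Q_i$ are fixed. A vertex in a light set has price less than $A$, and $A<B$, so it is active. Let $U$ be the set of pairs $(u,n)$ with $u$ active at time $t$ and $n\in\{1,2\}$, and put
$$z_{(u,n)}=(M_{t+1}(u)/B)^n,\qquad q_{(u,n)}=\rho^{-x_t(u)}.$$
At most $3\rho^{t+x}$ vertices have level $x$, so the numbers $q_{(u,n)}$ sum to at most $s=6a\rho^t$.

Expanding the $Q_i$ into monomials expresses $\psi_t(v)$ as a polynomial $\Phi_v$ in the variables $z_{(u,n)}$, of the form considered in Lemma~\ref{lem:net}. Each $\sigma\ni v$ contributes $O(1)$ terms, with coefficients $O(w_t(\sigma))$, in which $S_j$ and $S'_j$ correspond to disjoint light subsets of $\sigma-v$. Writing $c_t(v)$ for the sum of the absolute values of the coefficients, we have $c_t(v)=O(\sum_{\sigma\ni v}w_t(\sigma))$, and so
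\begin{equation}\label{eqn:ct}
|\psi_t(v)|\le c_t(v),\qquad\sum_tc_t(v)=O(\mu(v)).
\end{equation}
To check~\eqref{eqn:spread}, let $\tau$ be a non-empty subset of some $S_j$ or $S'_j$, and let $\tau'$ be the corresponding set of vertices. Then $v\notin\tau'$, $|\tau'|=|\tau|\le k-1$ and $y_t(\tau')\le A-1$. Hence
$$x_t(\tau')\le\min\{A-1+(k-1)b,\ |\tau|(a-1)\}\le\min\{R,\,|\tau|a\}-1.$$
By (S2), the left side of~\eqref{eqn:spread} is $O(\deg_w(\tau'+v))=O(\rho^{-1}\mu(v)\rho^{-x_t(\tau')})$, as required.

So Lemma~\ref{lem:net} supplies a set $\mathcal N$ of size $\exp(O(\rho^t\log^5\rho))$ for each part of $\cG_t\vee\cH_t$. At each outcome let $\tilde\psi_t\in\mathcal N$ be an approximation to $\psi_t$ as in that lemma. Then $\tilde\psi$ is cheap. By~\eqref{eqn:ct}, $\|\psi\|=O(1)$ and
$$\|\psi-\tilde\psi\|^2=O(\log^{-2}\rho)\,\E\sum_{t,v}c_t(v)=o(1).$$
By~\eqref{eqn:mart} and the Cauchy--Schwarz inequality, replacing $\psi$ by $\tilde\psi$ alters the last term of~\eqref{eqn:wait} by $o(1)$. That term then becomes
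$$\E\sum_{t,v}\tilde\psi_t(v)(Y(v)-M_t(v))-\E\sum_{t,v}\tilde\psi_t(v)(Y(v)-M_{t+1}(v)).$$
Both expectations are $o(1)$ by Lemma~\ref{lem:stable}(b), applied to $\tilde\psi$ and to the same sequence delayed by one unit of time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cont}]
Let $w_0(e)=1/m$ for each edge $e$ of $G$, and let $w$ be zero elsewhere. By~\eqref{eqn:rho} and~\eqref{eqn:mu} this is an $(r,B-r)$-system, with $R=B+(r-1)b$. By~\eqref{eqn:low} its value exceeds~$1$. So positive systems exist. Among all of them, on all subsequences, choose one of least rank, and call it~$w$.

For each pair $(t,\sigma)$ in the support whose vertices all have level greater than $a$, move its weight to the later time $t'=\min_{v\in\sigma}h(v)-a$. The vertices of $\sigma$ have level at least $a$ at time $t'$, so they are not in $Z_{t'}$. The result is therefore a system with the same value and rank, in which every pair has a vertex of level at most~$a$. Discard pairs to make this system firm.

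Now divide the pairs into at most $a-b+1$ classes, according to the level of the first ripe vertex, with one class for the pairs that have no ripe vertex. This division is determined by $M_t$, so the restriction of $w$ to any class is a system. On some subsequence, one fixed class carries at least a proportion $1/(a-b+1)$ of $\E|w|$, and the restriction to that class is firm. Lemma~\ref{lem:delete} or Lemma~\ref{lem:wait} then gives a positive system of smaller rank. This contradiction proves the theorem.
\end{proof}

\section{Random lists}\label{sec:rand}

Let $G$ be a simple $d$-regular $r$-partite $r$-graph whose order is bounded by a fixed power of~$d$. It is shown in~\cite[Theorem~1.7]{MT} that $G$ is almost surely choosable from independent random lists of size $\lfloor(1+\epsilon)g(r,0)\log_rd\rfloor$, whatever the size of the palette. Theorem~\ref{thm:lb} is a converse. Thus, for random lists of size $\ell$ drawn from $\ell^2$ colours, all such hypergraphs have the same sharp threshold for choosability, namely $\ell\sim g(r,0)\log_rd$.

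Our argument does not give a useful estimate for the $o(1)$ term. Under property $I(r,n,d)$, the error in the lower bound on $\chi_l(G)$ is only $O(\log\log d)$~\cite[Theorem~4.4]{MT}, and we do not know whether the same is true for all simple hypergraphs.

\end{document}
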